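\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathcal Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\m}{\mathsf m}
\newcommand{\n}{\mathsf n}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Mixed fBm in the uniform norm]{Mixed fractional Brownian motion:\\ small balls in the uniform norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
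We find the exact small ball asymptotics of the mixed fractional Brownian motion in the uniform norm, for all values of the Hurst parameter. The stratification of scales, discovered in $L_2$ by spectral methods, persists in this norm, and at the critical values of the parameter an additional power factor appears. The proof rests on a Szeg\H{o} type theorem for the probability of staying in a strip, together with high order differentiability of its rate along families of mutually singular Gaussian measures. As another consequence, the small ball constant of the fractional Brownian motion is an infinitely differentiable function of the Hurst parameter. Its derivative at $1/2$ is computed explicitly.
\end{abstract}

\maketitle

\section{Introduction}

A sum of two independent Gaussian processes usually stays in a small ball about as rarely as the rougher of the two, provided the probabilities are compared on the logarithmic scale. This paper is concerned with what happens on finer scales for the mixed fractional Brownian motion (fBm)
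\[
\widetilde B_t=B_t+B^H_t,\qquad t\in[0,1].
\]
Here $B$ is a Brownian motion and $B^H$ is an independent fBm with $\E(B_t^H-B_{t'}^H)^2=|t-t'|^{2H}$ and Hurst parameter $H\ne\frac12$. The law of $\widetilde B$ is equivalent to that of its rougher component if $H>\frac34$ or $H<\frac14$, and is singular to it otherwise \cite{Ch01}, \cite{vZ07}.

For the $L_2$-norm the question was studied by Chigansky, Kleptsyna and Marushkevych \cite{CKM}. From a sharp approximation of the covariance eigenvalues they deduced that $\log\P(\|\widetilde B\|_2\le\eps)$ contains about $1/|2H-1|$ different negative powers of $\eps$. A new one enters each time $H$ passes one of the points
\begin{equation}\label{crit}
\tfrac14,\ \tfrac13,\ \tfrac38,\ \dots\qquad\text{and}\qquad \tfrac34,\ \tfrac23,\ \tfrac58,\ \dots
\end{equation}
on its way to $\frac12$. See \cite{NP23} for a survey of the $L_2$ theory.

Eigenvalues do not determine the small ball probabilities in the uniform norm, and much less is known in this case. Li and Linde \cite{LL98} proved existence of the limit
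\begin{equation}\label{kappa}
\kappa_H=-\lim_{\eps\to0}\eps^{1/H}\log\P(\|B^H\|_\infty\le\eps)\in(0,\infty).
\end{equation}
Its value is known only in the Brownian case, $\kappa_{1/2}=\pi^2/8$. For the mixed fBm, the logarithmic asymptotics is that of the rougher component, see \cite{MMM}. For stationary processes, the corresponding rate was shown in \cite{FFM} to be continuous in the spectral measure. Formal expansions around $H=\frac12$ for the exit of the fBm from an interval appear in \cite{W19}.

Our purpose is to obtain the asymptotics of $\P(\|\widetilde B\|_\infty\le\eps)$ itself, up to a factor $1+o(1)$, see Theorem \ref{thm:main}. It turns out to be stratified at the same points \eqref{crit}. The terms in the exponent come from the Taylor expansion of the rate of staying in a strip with respect to the variance of the smoother component. The main difficulty is to show that this expansion exists. Its length is unbounded as $H\to\frac12$, the perturbation is singular, and the process has no Markov property. The same argument proves that $\kappa_H$ is a smooth function of $H$, see Theorem \ref{thm:kappa}.

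\section{Main results}

\subsection{A Szeg\H{o} type theorem for the strip}
The spectral density of the fBm is
\[
f_H(\xi)=c_H|\xi|^{-2H-1},\qquad c_H=\Gamma(2H+1)\sin(\pi H),
\]
in the sense that $\E(B_t^H)^2=\frac1{2\pi}\int|e^{it\xi}-1|^2f_H(\xi)d\xi$. For a triple $p=(H_1,H_2,s)$ with $0<H_1\le H_2<1$ and $0\le s\le1$, consider the sum of independent processes
\[
X=B^{H_1}+\sqrt s\,B^{H_2},
\]
and put
\[
f=f_{H_1}+sf_{H_2},\qquad \gamma=2H_1+1,\qquad a=2(H_2-H_1).
\]
We compare the probability of staying in a strip with a Laplace transform, which is a Fredholm determinant:
\begin{equation}\label{RT}
R_T(p)=\log\P\Big(\sup_{t\le T}|X_t|\le1\Big)-\log\E\exp\Big(-\frac12\int_0^TX_t^2dt\Big).
\end{equation}

\begin{thm}\label{thm:szego}
There exist continuous functions $\psi(p)$ and $b(p)$ with the following properties. Let $\PP=\PP_0\times[0,1]$, where $\PP_0$ is a compact convex set of pairs $(H_1,H_2)$ as above, with nonempty interior.

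\smallskip
1. For some $c>0$, uniformly over $p\in\PP$,
\[
R_T(p)=T\psi(p)+b(p)+O(T^{-c}),\qquad T\to\infty .
\]

2. If $\theta>0$ is not an integer and $a\theta<\gamma$ on $\PP_0$, then $\psi$ belongs to the H\"older class $C^\theta(\PP)$.
\end{thm}

\begin{rem}
Since $\gamma>1$, one can take $\theta>1/a$ near any pair with $a>0$. This is the regularity needed for the small ball problem, where $s=T^{-a}$. The two terms in \eqref{RT} are individually less regular: the second has a rate with a singularity of order $s^{1/a}$, see \eqref{Gexp}. In the difference this singularity cancels.
\end{rem}

\subsection{The small ball probabilities}
For the mixed fBm we have $H_1=H\wedge\frac12$, $H_2=H\vee\frac12$ and $a=|2H-1|$.

\begin{thm}\label{thm:main}
For every $H\in(0,1)\setminus\{\frac12\}$ there are constants $C(H)>0$ and $\beta_k(H)$ such that, as $\eps\to0$,
\begin{equation}\label{main}
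\P\big(\|\widetilde B\|_\infty\le\eps\big)=\big(C(H)+o(1)\big)\,\eps^{\mu(H)}\exp\Big(-\sum_{0\le k<1/a}\beta_k(H)\,\eps^{\frac{ka-1}{H_1}}\Big).
\end{equation}
Here $\beta_0=\kappa_{H_1}$ and
\[
\mu(H)=\frac{(H_1-\frac12)^2}{2H_1}+
\begin{cases}
\dfrac{(-1)^{m-1}}{2\pi mH_1}\Big(\dfrac{c_{H_2}}{c_{H_1}}\Big)^m&\text{if }m=1/a\text{ is an integer},\\[2mm]
0&\text{otherwise.}
\end{cases}
\]
For each $k\ge2$ we have $(-1)^{k-1}\beta_k(H)\to+\infty$ as $a\uparrow1/k$. For $H>\frac12$,
\begin{equation}\label{beta1}
\beta_1(H)=8\,\Gamma(2H+1)\Big(\frac{\pi^2}8\Big)^{1-2H}\sum_{k=1}^\infty\frac{k^2}{(4k^2-1)^{2H+1}} .
\end{equation}
\end{thm}

In particular, a new nonzero term does appear at each of the points \eqref{crit}. The coefficients are identified in \eqref{betak} below. We do not have closed formulas for $C(H)$ or, in general, for $\beta_k(H)$.

\begin{example}
For $H\in(\frac34,1)$,
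\[
\P(\|\widetilde B\|_\infty\le\eps)=\big(C(H)+o(1)\big)\exp\Big(-\frac{\pi^2}8\eps^{-2}-\beta_1(H)\eps^{4H-4}\Big).
\]
At $H=\frac34$, where the equivalence with the Wiener measure breaks down, the right hand side acquires the factor $\eps^{-9/64}$. At the other threshold, $\mu(\frac14)=\frac18-\frac8{\pi^2}$.
\end{example}

\subsection{The small ball constant of the fBm}
Near the diagonal $H_1=H_2$, the order $\theta$ in Theorem \ref{thm:szego} can be arbitrarily large. This leads to the following result.

\begin{thm}\label{thm:kappa}
The function $H\mapsto\kappa_H$ in \eqref{kappa} is infinitely differentiable on $(0,1)$, and
\[
\frac{d\kappa_H}{dH}\Big|_{H=1/2}=\frac{\pi^2}4\Big(1-\gamma_E-\log\frac{\pi^2}8\Big)-16\sum_{k=1}^\infty\frac{k^2\log(4k^2-1)}{(4k^2-1)^2}\approx-4.31,
\]
where $\gamma_E$ is Euler's constant.
\end{thm}

\section{Proof of Theorem \ref{thm:szego}}

We sample $X$ on a grid of mesh $1/N$. The discretization error is a negative power of $N$, so it suffices to bound the derivatives of the discrete rate by powers of $\log N$. After splitting $X$ into a rough finite range part and a smoother remainder, the proof has three steps:

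\begin{enumerate}
\item[(a)] integrating out the rough part leaves a uniformly log-concave measure with an almost local potential;
\item[(b)] this potential has small derivatives in $p$, because the strip event can be decided from a few adaptively chosen values of the path;
\item[(c)] these bounds pass to long intervals by differentiating a Langevin dynamics.
\end{enumerate}

Several of the techniques are borrowed: finite range decompositions \cite{BGM}, the Helffer--Sj\"ostrand formula \cite{HS}, Combes--Thomas weights \cite{CT}, coupling of Langevin dynamics \cite{FS} and the localization argument of \cite{Sj}. Adaptive bisection near a barrier was used in \cite{WW} to simulate the fBm; here it serves to prove differentiability. Besides the inequalities of Anderson and Pr\'ekopa--Leindler, we use three standard facts.

\begin{enumerate}
\item[(F1)] Under a density $e^{-U}$ with $\nabla^2U\ge A>0$, possibly restricted to a convex set, $\Var F\le\E\langle\nabla F,A^{-1}\nabla F\rangle$, see \cite{BL}. If the density is even and $A\ge c$, then for any matrix $M$ the variable $|Mh|$ has sub-Gaussian tails on the scale of the Hilbert--Schmidt norm of $M$, see \cite{Led}.
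\item[(F2)] Symmetric convex sets are positively correlated under a centred Gaussian measure \cite{Roy}.
\item[(F3)] Let $x$ be a centred Gaussian process on an interval, or a grid interval, of length $\ell\ge1$. Suppose that $\E(x_t-x_{t'})^2\le C|t-t'|^{2H_1}$ for $|t-t'|\le1$, and that $\E x_t^2\le C$ at some point. Then $\P(\sup|x|\le\frac12)\ge e^{-C'\ell}$. This follows from Talagrand's entropy bound (see \cite{LS}) and (F2).
\end{enumerate}

\subsection{Discretization}
Fix $\PP$ and $\theta$ as in the theorem; $\theta=\frac12$ is always allowed. The constants $C,c>0$ depend only on $\PP$, $\theta$ and the orders of the derivatives and moments under consideration. We write $\jb t=1+|t|$, and $\partial^\alpha$ stands for a derivative in $p$.

Let $N$ be a large power of two. Intervals will be identified with their sets of points in the grid $N^{-1}\mathbb Z$, and $\int$ over the grid means $N^{-1}\sum$. This defines the scalar product, the norm $|x|$, gradients, and kernels $M(t,t')$ of matrices. We put $M[x]=\langle x,Mx\rangle$. A function $u(\xi)$ on $[-\pi N,\pi N]$ acts as the convolution with $\check u(t)=\frac1{2\pi}\int u(\xi)e^{it\xi}d\xi$. The \emph{cells} are $\Delta_j=[j,j+1)$, $j\in\mathbb Z$, with indicators $1_j$, and
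\[
|x|_j=|1_jx|,\qquad\|x\|=\sup\nolimits_j|x|_j .
\]
Let $L$ be a parameter with $\log^2N\le L\le N$. A quantity is \emph{tame} if it is bounded by $CL^C$, and \emph{negligible} if it is $O(N^{-k})$ for every $k$.

Define $R^N_T$ by \eqref{RT}, with the supremum and the integral taken over the grid.

\begin{lem}\label{lem:disc}
There is $c_1\in(0,1)$ such that $|R_T-R_T^N|\le CN^{-c_1}$ for $1\le T\le N^{c_1}$.
\end{lem}

\begin{proof}
Outside an event of probability $e^{-N^c}$, the oscillation of $X$ between grid points is at most $N^{-H_1/2}$. The function $r\mapsto\log\P(\sup_{t\le T}|X_t|\le r)$ is concave, so by (F3) it is $CT$-Lipschitz on $[1,\infty)$. Thus the first terms differ by at most $CTN^{-H_1/2}+e^{CT-N^c}$. The second terms have the form $\frac12\log\det(1+K)$, where $K$ is the covariance operator of $X$ or of its piecewise constant version. These operators differ by at most $CT^3N^{-H_1/2}$ in trace norm.
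\end{proof}

\subsection{A finite range decomposition}
Fix an even smooth function $\varphi$, supported in $(-\frac12,\frac12)$, such that $0\le\varphi\le1$ and $\varphi=1$ on $[-\frac14,\frac14]$. Up to a constant depending smoothly on $H$, $f_H(\xi)$ equals $\int_0^\infty\widehat\varphi(r\xi)^2r^{2H}dr$. Splitting this integral at $r=1$ gives $f=f_{\rm near}+f_{\rm far}$. Here $f_{\rm near}\asymp\jb\xi^{-\gamma}$ has Fourier transform supported in $[-1,1]$, while $f_{\rm far}$ decays rapidly and is comparable to $f$ for $|\xi|\le1$.

The superscript $N$ will denote periodization with period $2\pi N$. Let $\rho$ be a small fixed multiple of $(f_{1/2})^N_{\rm near}$. Then $\rho\asymp\jb\xi^{-2}$, and its kernel is bounded, even and supported in $[-1,1]$. Define
\[
g=f^N_{\rm near}-\rho^2,\qquad P=\frac{\rho^2}{\rho^2+f^N_{\rm far}},\qquad J=1-P .
\]
Since $1<\gamma<3$, on $[-\pi N,\pi N]$ we have
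\begin{equation}\label{g}
g\asymp\jb\xi^{-\gamma},\qquad|\partial^\alpha g|\le CL^{|\alpha|}g,\qquad\int\frac{\rho^2}{g}\,d\xi\le C,\qquad P\ge c\min(1,\xi^4),
\end{equation}
and $\check g$ is supported in $[-2,2]$. For $|\xi|\ge1$, the function $J$ and all its derivatives decay rapidly. For $|\xi|\le1$ we have $P\asymp1/f$ and
\[
|\partial^\alpha\partial_\xi^lP|\le CP\,|\xi|^{-l}\big(1+|\log|\xi||\big)^{|\alpha|}(|\xi|^a+s)^{-j},
\]
where $j$ is the order of $\partial^\alpha$ in $s$. Put
\[
\sigma(t)=\jb t^{H_1}+\sqrt s\jb t^{H_2},\qquad\omega_n=s^{\min(0,\theta-n)} .
\]
Note that $\omega_n\omega_{n'}\le\omega_{n+n'}$, that $(|\xi|^a+s)^{-j}\le|\xi|^{-a\theta}\omega_{|\alpha|}$ for $|\xi|\le1$, and that $f(1/t)\asymp t\sigma(t)^2$ for $t\ge1$. Since $a\theta<\gamma$, a dyadic decomposition in $\xi$ and integration by parts give
\begin{equation}\label{J}
|\check J(t)|\le\frac C{\jb t^2\sigma(t)^2}\le\frac C{\jb t^{1+\gamma}},\qquad|\partial^\alpha\check J(t)|\le\frac{C\omega_{|\alpha|}}{\jb t^{1+c}} .
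\end{equation}

Let $Z$ be the stationary Gaussian process on the grid with spectral density $g$. Let $h$ be an independent Gaussian process, defined modulo constants, with stationary increments and spectral density $1/P$. Since $g+\rho^2/P=f^N$, the process $Z+\rho h$ has the same increments in law as the sampled $X$.

We will often extract independent bumps from a Gaussian vector. Let $1/N\le r\le1$ and let $\varphi_j=r^{H_1}\varphi((\cdot-t_j)/r)$, where $t_j$ are the centres of disjoint intervals of length $r$. The bound $1+1/g\le Cr^{-\gamma}(1+r^4\xi^4)$ and an estimate of the second differences of $\varphi_j$ give
\begin{equation}\label{bump}
(1+1/g)\Big[\sum z_j\varphi_j\Big]\le C\sum z_j^2 .
\end{equation}
Suppose that the precision form of a centred Gaussian vector is at most $1+1/g$ on the span of the $\varphi_j$'s. By \eqref{bump}, for a fixed small $\epsilon_0>0$ this vector is the sum of $\epsilon_0\sum\zeta_j\varphi_j$, with i.i.d.\ standard normal $\zeta_j$'s, and an independent nondegenerate Gaussian vector. The standard normal law is denoted by $\n$.

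\subsection{The boundary operator}
For $w$ with $\int w=0$ put $\|w\|_*^2=(1/P)[w]=\Var\langle w,h\rangle$. The process $h$ is white noise plus a process whose increments over time $t$ have variance at most $C\sigma(t)^2$. Hence for any $t'$
\begin{equation}\label{star}
|w|\le\|w\|_*\le|w|+C\int|w(t)|\,\sigma(t-t') .
\end{equation}
The restriction of $h$ to an interval $\Omega$ has, modulo constants, the density proportional to $\exp(-\frac12P_\Omega[h])$, where
\begin{equation}\label{dual}
P_\Omega[u]=\sup\Big\{2\langle w,u\rangle-\|w\|_*^2:\ \operatorname{supp}w\subset\Omega,\ \textstyle\int w=0\Big\}.
\end{equation}
The supremum is attained at $w=P_\Omega u$. It increases with $\Omega$, and
\[
E_\Omega:=1_\Omega P1_\Omega-P_\Omega\ge0 .
\]

\begin{lem}\label{lem:bdry}
We have $\tr E_\Omega\le C$. There is a matrix $E_+$ on $[0,\infty)$, depending only on $N$ and $p$, with the following property. Let $\Omega=[0,T]$, $T\ge10L$, and let $E^L$ be the sum of $1_{[0,L]}E_+1_{[0,L]}$ and its mirror image at the right end of $\Omega$. Then, in trace norm,
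\[
\|E_\Omega-E^L\|_1\le C\big(L^{-1/2}+LT^{-1/2}\big).
\]
\end{lem}

\begin{proof}
Define $\delta_t$ by $\langle\delta_t,x\rangle=x_t$, and put $w^*=P\delta_t$. For $u=\delta_t$, the expression in \eqref{dual} equals $P(t,t)-\|w-w^*\|_*^2$. Construct $w$ by cutting off $w^*$ outside $\Omega$ and spreading the removed mass uniformly over a unit interval in $\Omega$ which contains $t$. Then \eqref{J} and \eqref{star} give
\begin{equation}\label{Ediag}
E_\Omega(t,t)\le Cd^{-2}\sigma(d)^{-2},\qquad d=1+\dist(t,\Omega^c).
\end{equation}
In particular the trace is bounded. Let $P_+$ be the monotone limit of $P_{[0,T]}$ as $T\to\infty$, and let $E_+=P-P_+$ on $[0,\infty)$. Then $0\le E_+\le E_\Omega$ on $\Omega$, and \eqref{Ediag} holds for $E_+$ with $d=\jb t$.

Removing the site $0$ from $\Omega$ reduces the dimension of the space in \eqref{dual} by one. Hence $P_+$ exceeds its shift by one site by a nonnegative matrix of rank at most one. Iterating, we find a function $e$ supported on $[0,\infty)$ such that
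\[
P_+(t,t')=\int_{\tau\ge0}e(t-\tau)e(t'-\tau).
\]
Since $E_+(t,t)\to0$, it follows that $\int_{(t,\infty)}e^2=E_+(t,t)$. Also $|e(0)|\le N$, because $P(0,0)\le N$. The Cauchy--Schwarz inequality, applied on dyadic blocks for the second bound, now yields
\[
\int_{[0,t]}|e|\le C\jb t^{1/2},\qquad\int_{(t,\infty)}|e|\,\sigma\le C\jb t^{-1/2}.
\]
Therefore, for $t\le T/3$, the function $w^*=P_+\delta_t$ satisfies
\[
|1_{\Omega^c}w^*|+\int_{\Omega^c}|w^*|\,\sigma(\cdot-t)\le C(\jb t/T)^{1/2}.
\]
This $w^*$ is the $\|\cdot\|_*$-limit of the maximizers in \eqref{dual} for growing intervals, since they are projections onto increasing subspaces. It has zero integral, because it is summable and $1/P$ is not integrable at zero. The expression in \eqref{dual} thus equals $P_+(t,t)-\|w-w^*\|_*^2$, and the same truncation as before gives
\[
(E_\Omega-E_+)(t,t)\le C\jb t/T,\qquad t\le T/3 .
\]

Let $\Pi_l,\Pi_r$ be the projections onto the two end intervals of length $L$, and let $\Pi_m$ be the projection onto the rest of $\Omega$. We have shown that
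\[
\tr\Pi_mE_\Omega\le C/L,\qquad\tr\Pi_l(E_\Omega-E_+)\le CL^2/T,\qquad\tr\Pi_rE_+\le C/T,
\]
and the mirror bounds hold too. It remains to apply to each block the inequality $\|\Pi M\Pi'\|_1^2\le\tr(\Pi M)\tr(\Pi'M)$, valid for $M\ge0$.
\end{proof}

\subsection{Reduction to a uniformly log-concave measure}
A \emph{system} consists of a grid interval $I=[t_0,t_1]\subset[-2N,2N]$ of length at least $10$, a grid point $t_*\in I$, and a symmetric matrix $E$ on $\Omega=[t_0-1,t_1+1]$. Put $W=(t_0,t_*]$, $D=(t_*,t_1]$, $\K=\{x:|x_t|\le1,\ t\in W\}$ and
\[
\mathcal W(x)=\delta(x_{t_0})\,1_{\K}(x)\,e^{-|1_Dx|^2/2},
\]
where $\delta$ is the Dirac function. For a deterministic vector $h$ on $[-3N,3N]$ define
\begin{equation}\label{U}
V(h)=-\log\E\,\mathcal W(Z+\rho h),\qquad U(h)=\tfrac12|h|^2-\tfrac12(1_\Omega J1_\Omega+E)[h]+V(h).
\end{equation}
Let $\Z=\int e^{-U}dh$ and $\m=e^{-U}dh/\Z$. We write $\Sigma=1_Ig1_I$ for the covariance of $Z$ on $I$.

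If $E=E_\Omega$, the quadratic part of $U$ on $\Omega$ is $\frac12P_\Omega$. Integration over the constant mode of $h$ then removes the Dirac function. Up to a factor independent of $t_*$, we get
\begin{equation}\label{Ztrue}
\Z\ \propto\ \E\,1_\K(X)e^{-|1_DX|^2/2},
\end{equation}
where $X$ starts from zero at $t_0$. In particular, for $I=[0,T]$, the increment of $\log\Z$ between $t_*=0$ and $t_*=T$ is $R_T^N$.

\begin{lem}\label{lem:convex}
There is $c_0>0$ such that $\nabla^2U\ge c_0$ for all systems with $E=E_\Omega$.
\end{lem}

\begin{proof}
Only the coordinates in $\Omega$ need attention. For them, $e^{-U}$ is proportional to the $h$-marginal of $1_\K(x)e^{-Q(x,h)/2}$ on $\{x_{t_0}=0\}$, where
\[
Q(x,h)=\Sigma^{-1}[x-\rho h]+|1_Dx|^2+P_\Omega[h].
\]
Put a bump with $r=1$ in each cell contained in $W$. Since $Q(v,0)\le(1+1/g)[v]$, the Gaussian vector with precision $Q$ can be written as $(z,h)+\epsilon_0\sum\zeta_j(\varphi_j,0)$, where $(z,h)$ has precision $Q'\ge Q$. Thus
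\[
e^{-U(h)}\propto\int e^{-Q'(z,h)/2}\,\Pi(z)\,dz,\qquad\Pi(z)=\P\Big(z+\epsilon_0\sum\zeta_j\varphi_j\in\K\Big).
\]
Here $\Pi(z)$ is the indicator of the constraints outside these cells times $\prod_j\n(I_j(z))$, where each $I_j(z)$ is an interval of length at most $2/\epsilon_0$.

For a vector $v$, let $q_j$ be the distance from $0$ to the convex hull of its values on $\Delta_j$. Let $q(v)=\sum q_j^2$, the sum being over the cells in $W$. We claim that
\begin{equation}\label{mid}
\Pi(z)^2\ge e^{cq(v)}\,\Pi(z+v)\Pi(z-v).
\end{equation}
Assume that the right hand side is positive. The interval $I_j(z)$ contains the average of $I_\pm=I_j(z\pm v)$. Let $y_\pm$ and $m_\pm$ be the quantile functions and the means of $\n$ conditioned on $I_\pm$. The change of variables $(y_++y_-)/2$, the bound $y'_++y'_-\ge2\sqrt{y'_+y'_-}$ and Jensen's inequality give
\[
\frac{\n(I_j(z))}{\sqrt{\n(I_+)\n(I_-)}}\ge\int_0^1e^{(y_+-y_-)^2/8}\ge e^{(m_+-m_-)^2/8}.
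\]
If $q_j>0$, both endpoints of $I_+$ are displaced from those of $I_-$ in the same direction, by at least $2q_j/\epsilon_0$. The mean of a truncated normal law increases with each endpoint, and its derivative under translation of the interval is one minus the variance. On intervals of length at most $2/\epsilon_0$ this variance is at most $1-c$: it is continuous, less than one, and vanishes as the interval shrinks or escapes to infinity. Hence $|m_+-m_-|\ge cq_j$, and \eqref{mid} follows.

By \eqref{mid} and the Pr\'ekopa--Leindler inequality,
\[
U(h+u)+U(h-u)-2U(h)\ge\inf_v\big(Q(v,u)+cq(v)\big).
\]
It remains to bound the right hand side from below by $c|u|^2$. With $w=P_\Omega u$, the function $\frac1{2\pi}\int(e^{it\xi}-1)\widehat w/P\,d\xi$ coincides with $u$ on $\Omega$ up to a constant. Split this integral at $|\xi|=1$. By \eqref{g} we obtain $u=u_1+u_2$ on $\Omega$, with $\int_{\mathbb R}(u_1'')^2+|u_2|^2\le CP_\Omega[u]$. Next, $v-\rho u$ has an extension $z$ from $I$ with $(1/g)[z]=\Sigma^{-1}[v-\rho u]$. Since $\gamma>1$, the Sobolev embedding gives $\sum_j\sup_{\Delta_j}z^2\le C(1/g)[z]$.

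Cover $I$ by subintervals $S$ of length $8$ with bounded overlap, and approximate $u_1$ near each $S$ by an affine function $\ell_S$. Since $\rho\ell_S=\rho(0)\ell_S$, the quantities
\[
r_S=\sup\nolimits_S|v-\rho(0)\ell_S|+|1_{S+[-1,1]}(u-\ell_S)|
\]
satisfy $\sum r_S^2\le CQ(v,u)$. Each $S$ contains either a cell in $D$ or three consecutive cells in $W$. An affine function is controlled near $S$ by its norm on one cell, and also by the distances from $0$ to its ranges on three consecutive cells. Therefore
\[
\sum\nolimits_S|1_{S+[-1,1]}\ell_S|^2\le C\Big(|1_Dv|^2+q(v)+\sum r_S^2\Big),
\]
and so $|u|^2\le C(Q(v,u)+q(v))$.
\end{proof}

Call a system \emph{admissible} if $E=0$, or if $E=E^L$ and the error in Lemma \ref{lem:bdry} is below $c_0/2$. Then $\nabla^2U\ge c_0/2$ on the whole segment between $E$ and $E_\Omega$. Since $U$ is even, differentiation along this segment and (F1) give
\begin{equation}\label{trace}
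|\log\Z(E)-\log\Z(E_\Omega)|\le C\|E-E_\Omega\|_1 .
\end{equation}

Suppose that $D$ has length at least one. A \emph{step} moves $t_*$ to the grid point $t_*+\ell$, where $0<\ell\le1$. Let $V^+$ and $\Z^+$ refer to the system after the step, and put
\[
\Phi=e^{V-V^+},\qquad\lambda=\log(\Z^+/\Z)=\log\m(\Phi).
\]
Let $\nu_h$ be the law of $x=Z+\rho h$ on $I$, weighted by $\mathcal W$. Then
\[
\Phi(h)=\nu_h(F),\qquad F(x)=1\{|x|\le1\text{ on }\Delta\}\,e^{|1_\Delta x|^2/2}\le2,\qquad\Delta=(t_*,t_*+\ell].
\]
For admissible systems,
\begin{equation}\label{lambda}
|\lambda|\le C .
\end{equation}
Indeed, by \eqref{trace} it suffices to consider $E=E_\Omega$. The law of $X$ weighted by $e^{-|1_DX|^2/2}$ is Gaussian, with smaller covariance than that of $X$, and under it the average over $(t_*,t_*+1]$ has variance at most one. The lower bound on $\lambda$ now follows from \eqref{Ztrue}, (F2) and (F3).

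\subsection{Localization of the potential}
Let $\Lambda_j=[j-L,j+L]$. Define $V^j$, $\nu_h^j$ and $\Phi^j$ by keeping the factors of $\mathcal W$ only at the sites of $\Lambda_j$. Let $j_*$ be the index of the cell containing $t_*$.

\begin{lem}\label{lem:loc}
For all $h$, $j$ and $l$,
\begin{gather*}
\|1_j\nabla^2V1_l\|_{\rm op}\le CL^4\jb{j-l}^{-1-\gamma},\\
|\nabla V-\nabla V^j|_j+|\Phi-\Phi^{j_*}|\le N^Ce^{-cL}(1+|h|).
\end{gather*}
\end{lem}

\begin{proof}
Let $\Gamma$ be the covariance of $\nu_h$. Then $\Gamma\le\Sigma$ by (F1), and
\begin{equation}\label{gradV}
\nabla V=\rho1_I\Sigma^{-1}\big(\rho h-\nu_h(x)\big),\qquad\nabla^2V=\rho1_I(\Sigma^{-1}-\Sigma^{-1}\Gamma\Sigma^{-1})1_I\rho .
\end{equation}
Hence $0\le\nabla^2V\le\rho^2/g\le C$.

The symmetric part of $\Sigma_\eta=e^{\eta t}\Sigma e^{-\eta t}$ has the kernel $\check g(t-t')\cosh\eta(t-t')$. Since $\check g$ has compact support, the corresponding symbol differs from $g$ by $\eta^2$ times the convolution of $g$ with a Schwartz function. By \eqref{g} this difference is at most $C\eta^2g$. For small fixed $|\eta|$, the symmetric parts of $\Sigma_\eta$ and $\Sigma_\eta^{-1}$ are therefore at least $cN^{-3}$. In particular, $|\Sigma^{-1}(t,t')|\le N^Ce^{-c|t-t'|}$.

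Consider any measure on a subset of the sites of $I$, with density proportional to $\exp(-\frac12\Sigma^{-1}[x]-\sum_tv_t(x_t))$ for convex functions $v_t$. If they are smooth, the Helffer--Sj\"ostrand formula \cite{HS} reads
\[
\Cov(O,x_t)=\int_0^\infty\E\langle\nabla O(x(\tau)),Y_\tau\delta_t\rangle\,d\tau .
\]
Here $x(\tau)$ is the stationary Langevin process, and $Y_\tau$ solves $\dot Y=-(\Sigma^{-1}+\text{a nonnegative diagonal matrix})Y$ on these sites, with $Y_0=1$. The weights commute with diagonal matrices, so $\|e^{\eta t}Y_\tau e^{-\eta t}\|_{\rm op}\le e^{-cN^{-3}\tau}$. Thus, for a Lipschitz function $O$ of the sites in an interval $S$,
\begin{equation}\label{cov}
|\Cov(O,x_t)|\le N^C\operatorname{Lip}(O)\,e^{-c\dist(t,S)} .
\end{equation}
By approximation this remains true with hard constraints. Now \eqref{gradV} gives $\|1_j\nabla^2V1_l\|_{\rm op}\le\min(C,N^Ce^{-c|j-l|})$, which implies the first claim.

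The measures $\nu_h$ and $\nu_h^j$ have the same conditional law on $\Lambda_j$ given the other sites. This law depends on the condition only through the linear term $\Sigma^{-1}1_{\Lambda_j^c}x$, which decays exponentially away from the ends of $\Lambda_j$. Under both measures the mean of $|x|$ is at most $N^C(1+|h|)$. Interpolating between two conditions and using \eqref{cov}, we get
\[
|\nu_h(O)-\nu_h^j(O)|\le N^C\operatorname{Lip}(O)\,e^{-cL}(1+|h|)
\]
whenever $S$ lies within $L/2$ of $j$. Taking $O=x_t$ and using \eqref{gradV} proves the bound on the gradients.

Finally, approximate $F$ by a function with Lipschitz constant $N^C/\epsilon$, which differs from $F$ only if $1<|x_t|<1+\epsilon$ for some $t\in\Delta$. This event has probability at most $N^C\epsilon$, because for $t\in D$ the conditional law of $x_t$ given all the other sites is normal with variance at least $N^{-C}$. Taking $\epsilon=e^{-c'L}$ with small $c'$ completes the proof.
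\end{proof}

\subsection{Derivatives of the potential}
Differentiating a Gaussian density in $p$ costs a power of the dimension, which here is at least $N$. The next lemma replaces it by a power of $L$.

\begin{lem}\label{lem:query}
Let $x$ be a centred Gaussian vector on a grid interval of length at most $2L$. Suppose that its precision matrix $A=A(p)$ satisfies, on vectors supported in this interval,
\[
A\le1+1/g,\qquad A^{-1}\le g,\qquad\pm\partial^\alpha A\le CL^{|\alpha|}A .
\]
Let $\K=\{|x_t|\le1,\ t\in W\}$ for a subinterval $W$. Let $y_0,\dots,y_n$ be linear functionals of $x$, not depending on $p$. Then at any $p$ where their variances are tame,
\[
\big|\partial^\alpha\,\E\,1_\K e^{y_0}y_1\cdots y_n\big|\le CL^C\,\E\,1_\K e^{y_0}.
\]
\end{lem}

\begin{proof}
Fix such a $p$ and put $\varkappa=L+\Var y_0$. Call an event \emph{exceptional} if its probability is at most $e^{-c\varkappa^2}$. By symmetry and (F3), $\E1_\K e^{y_0}\ge\P(\K)\ge e^{-CL}$. By H\"older's inequality we can therefore discard any exceptional event from the expectation of $e^{y_0}$ times a variable whose moments are polynomial in $N$. Since $A^{-1}\le g$, outside an exceptional event
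\begin{equation}\label{holder}
|x_t-x_{t'}|\le\varkappa|t-t'|^{H_1}\qquad\text{for }|t-t'|\le1 .
\end{equation}

\emph{The algorithm.} To \emph{inspect} a half-open dyadic interval of length $2^{-k}$ means to read $x_t$ at its leftmost point $t$ in $W$. If $|x_t|>1$, we reject the path. Otherwise we declare the interval \emph{active} if $|x_t|\ge1-\varkappa2^{-kH_1}$. First inspect all the cells which meet $W$. At each subsequent level, down to $2^{-k}=1/N$, inspect those halves of the active intervals which meet $W$. We also reject if more than $n_0$ intervals are active at some level, where $n_0$ is a tame number chosen below. If no rejection occurs, we accept. The number of values read is tame.

Under \eqref{holder}, acceptance implies $\K$. Conversely, a path in $\K$ is accepted unless the limit $n_0$ is exceeded.

\emph{The number of active intervals.} Fix a level $k$ and define $r$ by $\epsilon_0r^{H_1}=\varkappa^22^{-kH_1}$, so that $r2^k$ is tame. If $r>1$, the total number of intervals at this level is tame. Otherwise take two partitions of the line into intervals of length $r$, shifted by $r/2$, so that their middle halves cover the line. Each of these intervals meets a tame number of dyadic intervals of level $k$. We may thus ignore the at most four intervals which straddle the ends of the index set.

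Consider one of the partitions, and use \eqref{bump} to write $x=x'+\epsilon_0\sum\zeta_j\varphi_j$. Given $x'$, the event $\K$ is either empty or has the form $\bigcap_j\{\zeta_j\in I_j\}$ with intervals $I_j$. Suppose that $\K$ holds and that the $j$-th middle half contains a point $t\in W$ with $|x_t|\ge1-\varkappa2^{-kH_1}$. Then $\zeta_j$ is within $1/\varkappa$ of an endpoint of $I_j$. Let $S_j$ be the set of all such points of $I_j\cap[-\varkappa,\varkappa]$. Shifting them outwards by $1/\varkappa$ changes the normal density by a factor less than $5$, so $\n(S_j)\le5(1-\n(I_j))$. Consequently
\[
\E\Big(\prod_j1_{I_j}(\zeta_j)\big(1+\tfrac151_{S_j}(\zeta_j)\big)\,\Big|\,x'\Big)\le1 .
\]
The probability that $\K$ holds and $\zeta_j\in S_j$ for more than $\varkappa^2$ indices is thus at most $(6/5)^{-\varkappa^2}$. The event $\max|\zeta_j|>\varkappa$ is exceptional as well. Summing over the levels, we see that for a tame $n_0$ the acceptance event $\mathcal A$ differs from $\K$ by an exceptional event.

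\emph{Differentiation.} Keep the algorithm fixed as the parameter varies. The contribution of $1_\K-1_{\mathcal A}$ to the derivative is handled by differentiating the full density of $x$, and it can be discarded.

Partition $\mathcal A$ according to the list of sites which are read. The part corresponding to a given list is determined by the values at these sites. Together with $y_0,\dots,y_n$ they form a Gaussian vector of tame rank $d$. Its covariance $M$ inherits the bounds $\pm\partial^\alpha M\le CL^{|\alpha|}M$. Hence the derivative $\partial^\alpha$ of its density is at most $CL^C(d+\chi^2)^{|\alpha|}$ times the density, where $\chi^2$ is the squared standardized norm of the vector.

There are at most $\exp(CL^C)$ lists. By the union bound, outside an exceptional event all the variables $\chi^2$ are tame, and so are $y_1,\dots,y_n$. Moreover $\chi^2\le A[x]$ always. Summing over the lists gives the claim.
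\end{proof}

For $n\ge1$, let $\Theta_n(h)$ be the largest of the norms of $\nabla V$, $\Phi$ and their derivatives in $(p,h)$ of order at most $n$. Both the values of $\nabla V$ and the directions of differentiation in $h$ are measured in the norm $\|\cdot\|$.

\begin{lem}\label{lem:Theta}
All moments of $\Theta_n(h)$ are tame when $h$ has the law $\m$ of any admissible system with the same $N$, $L$ and $p$.
\end{lem}

\begin{proof}
Call $h$ regular if $|h|\le N^2$ and $(\rho^2/g)[1_lh]\le L^2$ for all $l$. By (F1) and \eqref{g}, irregular vectors have negligible probability. The derivatives of $V$ and $\Phi$ are expressed through moments under $\nu_h$, and are always bounded by a power of $N(1+|h|)$. It therefore suffices to prove that $\Theta_n(h)$ is tame for regular $h$.

Let $\Sigma_j$ be the covariance of $Z$ on $I\cap\Lambda_j$. By the Cameron--Martin formula,
\[
e^{-V^j(h)}=\E\Big[\delta(Z_{t_0})\,e^{-|1_{D\cap\Lambda_j}Z|^2/2}\Big]\ e^{-\Sigma_j^{-1}[\rho h]/2}\ \E'\,1_{\K}\,e^{\langle\Sigma_j^{-1}\rho h,x\rangle}.
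\]
Here $\K$ is restricted to $\Lambda_j$, the Dirac function is omitted if $t_0\notin\Lambda_j$, and $\E'$ refers to the Gaussian vector with precision $\Sigma_j^{-1}+1_D$ on $I\cap\Lambda_j\setminus\{t_0\}$.

The relative bounds on derivatives in \eqref{g} pass to submatrices and inverses. Since $\tr\Sigma_j\le CL$, the logarithm of the first factor has tame derivatives. We have $\Sigma_j^{-1}[\rho h]\le CL^4$ for regular $h$, and $\Sigma_j^{-1}[\rho u]\le CL$ if $\|u\|\le1$. So the same is true of the second factor. For the same reason, the linear functional in the third factor and all its derivatives in $(p,h)$ have tame variances, and Lemma \ref{lem:query} applies. Thus all derivatives of $V^j$ of positive order are tame. The same follows for $\Phi^{j_*}$, which is bounded and whose logarithm is a difference of two such functions.

Now view the two differences in Lemma \ref{lem:loc} as functions of $(p,z)\in\PP\times[-1,1]^n$, at the point $h+\sum z_iu_i$ with $\|u_i\|\le1$. They are negligible, and their derivatives of each order are bounded by a power of $N$. By the interpolation inequality $\|u\|_{C^n}^2\le C\|u\|_{C^0}\|u\|_{C^{2n}}$, their derivatives are negligible too.
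\end{proof}

\subsection{The Langevin dynamics}
By \eqref{J} and Lemmas \ref{lem:convex} and \ref{lem:loc}, the Hessian of $U$ for an admissible system satisfies
\begin{equation}\label{hess}
M\ge c_0/2,\qquad\|1_jM1_l\|_{\rm op}\le CL^C\jb{j-l}^{-1-\gamma}.
\end{equation}

\begin{lem}\label{lem:prop}
If symmetric matrices $M(\tau)$ satisfy \eqref{hess}, then the propagator $Y$ of the equation $\dot u=-M(\tau)u$ satisfies
\[
\|1_jY(\tau,\tau')1_l\|_{\rm op}\le CL^Ce^{-c(\tau-\tau')}\jb{j-l}^{-1-\gamma},\qquad\tau\ge\tau' .
\]
\end{lem}

\begin{proof}
Take a smooth function $\chi$ supported in $(-1,1)$, with $\sum_i\chi(\cdot-i)^2=1$. Let $\chi_i$ equal $\chi(j/r-i)$ on the cell $\Delta_j$. Since $\gamma>1$, the Schur test gives $\|[\chi_i,M]\chi_{i'}\|_{\rm op}\le CL^Cr^{-1}\jb{i-i'}^{-1-\gamma}$. Hence the norms $y_i=|\chi_iu|$ satisfy
\[
\dot y_i\le-\tfrac12c_0y_i+CL^Cr^{-1}\sum\nolimits_{i'}\jb{i-i'}^{-1-\gamma}y_{i'} .
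\]
The convolution square of $\jb\cdot^{-1-\gamma}$ is bounded by a multiple of this sequence. The claim follows by summing the exponential series, with a sufficiently large tame $r$.
\end{proof}

\begin{prop}\label{prop:step}
\

a) Consider the same step in two admissible systems. If their intervals $I$ and the rows of their matrices $E$ coincide within distance $d$ of $t_*$, then
\[
|\lambda-\lambda'|\le CL^C(1+d)^{-\gamma}.
\]

b) If $E=0$ and $s>0$, then $|\partial^\alpha\lambda|\le CL^C\omega_{|\alpha|}$.
\end{prop}

\begin{proof}
By \eqref{lambda} it suffices to prove these bounds for $\m(\Phi)$. The measure $\m$ is the stationary law of
\[
dh(\tau)=-\nabla U(h(\tau))\,d\tau+\sqrt2\,d\mathsf B(\tau),
\]
where $\mathsf B$ is a standard Brownian motion in the space of vectors $h$.

a) We may assume that $10L\le d\le6N$. Start the two equations from their stationary laws and drive them by the same $\mathsf B$. The difference $u=h-h'$ solves
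\[
\dot u=-M(\tau)u+(\nabla U'-\nabla U)(h'),
\]
where $M$ is an average of Hessians of $U$. The mean of the norm of the last term on any cell is tame, by Lemma \ref{lem:Theta} and (F1). On the cells within $d/2$ of $t_*$ this mean is at most $Cd^{-\gamma}$. Indeed, the two localized potentials coincide there, so the contribution of $V$ is negligible by Lemma \ref{lem:loc}. The corresponding rows of the quadratic parts differ by $O(d^{-\gamma})$ in the Hilbert--Schmidt norm, by \eqref{J}. Lemma \ref{lem:prop} now gives
\[
\limsup_{\tau\to\infty}\E|u(\tau)|_l\le CL^Cd^{-\gamma},\qquad|l-j_*|\le2L .
\]
Up to negligible errors, $\Phi$ and $\Phi'$ can both be replaced by the same function $\Phi^{j_*}$, which depends only on these cells. It is $C$-Lipschitz: its derivative in a direction $u$ is the covariance of $F$ with a linear functional of variance at most $(\rho^2/g)[u]$. This proves a).

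b) Fix a parameter $p_0$, and draw $h(0)$ from the corresponding measure $\m$. Solve the equation for all nearby $p$ with this initial condition and the same noise. The solution is smooth in $p$, and at $p=p_0$ it is stationary. For $\alpha\ne0$,
\[
\frac d{d\tau}\partial^\alpha h=-\nabla^2U(h)\,\partial^\alpha h+S_\alpha,\qquad\partial^\alpha h(0)=0 .
\]
The source $S_\alpha$ is a sum of terms of two kinds. The first are $1_\Omega(\partial^\beta J)1_\Omega\,\partial^{\alpha-\beta}h$ with $\beta\ne0$. The second are derivatives of $\nabla V$ in $(p,h)$, applied to derivatives of $h$ of orders between $1$ and $|\alpha|-1$. In each term the total order of differentiation in $p$ is $|\alpha|$.

By \eqref{J}, the matrix $1_\Omega(\partial^\beta J)1_\Omega$ has norm at most $C\omega_{|\beta|}$ with respect to $\|\cdot\|$. Its rows in any one cell have Hilbert--Schmidt norm at most $C\omega_{|\beta|}$. There are $O(N)$ cells, so by (F1) the variable $\|1_\Omega(\partial^\beta J)1_\Omega h\|/\omega_{|\beta|}$ has tame moments. We now use Lemmas \ref{lem:Theta} and \ref{lem:prop}, the H\"older and Minkowski inequalities, and the bound $\omega_n\omega_{n'}\le\omega_{n+n'}$. By induction on $|\alpha|$, all moments of $\|\partial^\alpha h(\tau)\|/\omega_{|\alpha|}$ at $p_0$ are tame, uniformly in $\tau$. The chain rule then yields
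\[
\big|\partial^\alpha\,\E\,\Phi(h(\tau))\big|\le CL^C\omega_{|\alpha|}\qquad\text{at }p=p_0 .
\]

It remains to let $\tau\to\infty$. By convexity, the moments of $h(\tau)$ are bounded uniformly in $\tau$ and in $p$ near $p_0$. The same induction, with constants depending on $N$ and $p_0$, therefore bounds all derivatives of $p\mapsto\E\Phi(h(\tau))$ uniformly in $\tau$ and $p$. These functions converge to $\m(\Phi)$, and hence so do their derivatives.
\end{proof}

\subsection{Asymptotic analysis}
Let $\psi_N(p)$ be the value of $\lambda$ for the unit step at $t_*=0$ in the system with $I=[-N,N]$ and $E=0$. It is bounded, continuous in $p$ and independent of $L$. Split a step of length $\ell$ in this system into steps of one site. By Proposition \ref{prop:step}\,a) and translation invariance, any two of these differ by $O(L^CN^{-\gamma})$. Hence the step of length $\ell$ has
\begin{equation}\label{frac}
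\lambda=\ell\psi_N+O(L^CN^{1-\gamma}).
\end{equation}

Let $T$ be large, $T\le T'\le2T$ and $(2T)^{1/c_1}\le N\le T^{2/c_1}$. Take $L=T^{c_2}$ with a small $c_2>0$. We may assume that $T$ and $T'$ are grid points. By \eqref{trace} and Lemma \ref{lem:bdry}, up to an error $O(L^{-1/2}+LT^{-1/2})$, the quantity $R_T^N$ is the sum of the $\lambda$'s as $t_*$ moves from $0$ to $T$ in the system with $I=[0,T]$ and $E=E^L$. Use unit steps, except for one shorter step in the middle, and do the same for $T'$.

Now apply Proposition \ref{prop:step}\,a). Each of the first $\lfloor T/3\rfloor$ steps for $T$ differs from the corresponding step for $T'$ by $O(L^CT^{-\gamma})$. The same holds for the last $\lfloor T/3\rfloor$ steps, after a translation. Each of the remaining steps differs by $O(L^CT^{-\gamma})$ from the step of the same length in \eqref{frac}. Since $\gamma>1$, for small enough $c_2$ Lemma \ref{lem:disc} gives
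\begin{equation}\label{cauchy}
|R_{T'}-R_T-(T'-T)\psi_N|\le CT^{-c}.
\end{equation}

Apply \eqref{cauchy} to $N$ and $2N$, with $T'=2T=N^{c_1}$. It shows that $|\psi_N-\psi_{2N}|\le CN^{-c_1(1+c)}$. Thus $\psi_N$ converges uniformly to a continuous function $\psi$, and
\begin{equation}\label{rate}
|\psi_N-\psi|\le CN^{-c_1(1+c)} .
\end{equation}
We can therefore replace $\psi_N$ by $\psi$ in \eqref{cauchy}. Summing over dyadic scales, we see that $R_T-T\psi$ converges uniformly on $\PP$, at the rate $T^{-c}$. The limit $b$ is continuous, because each $R_T$ is. Both $\psi$ and $b$ are determined by $R_T$, so they do not depend on $\PP$. This proves part 1.

For part 2, apply Proposition \ref{prop:step}\,b) with $L=\log^2N$. The derivatives of $\psi_N$ of order at most $\lfloor\theta\rfloor$ are bounded by $C\log^CN$, and those of the next order by $Cs^{\theta-\lfloor\theta\rfloor-1}\log^CN$. Joining two points at a small distance $r$ by a path through the region $s\ge r$, we obtain
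\[
\|\psi_N\|_{C^\theta(\PP)}\le C\log^CN .
\]
Interpolation between this bound and \eqref{rate} shows that
\begin{equation}\label{conv}
\psi_N\to\psi\quad\text{in }C^{\theta'}(\PP)\text{ for every }\theta'<\theta .
\end{equation}
Since the condition $a\theta<\gamma$ is open, the theorem follows. \qed

\section{Proof of Theorem \ref{thm:main}}

Put $T=\eps^{-1/H_1}$ and $s=T^{-a}$, and let $\widetilde\lambda_n$ be the covariance eigenvalues of $\widetilde B$ on $[0,1]$. By self-similarity, the process $\widetilde B_{t/T}/\eps$ has the law of $X$. Theorem \ref{thm:szego} thus gives
\begin{equation}\label{start}
\log\P(\|\widetilde B\|_\infty\le\eps)=T\psi(p)-\frac12\sum_n\log(1+T^\gamma\widetilde\lambda_n)+b(H_1,H_2,0)+o(1).
\end{equation}
Take a noninteger $\theta\in(1/a,\gamma/a)$ and put $\psi_k=\partial_s^k\psi(H_1,H_2,0)/k!$. Then
\begin{equation}\label{taylor}
T\psi(p)=\sum_{k<1/a}\psi_kT^{1-ka}+\text{const}+o(1).
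\end{equation}

\subsection{Asymptotic expansion of the determinant}
We use \cite[Theorem 2.1]{CKM}. It states that $\widetilde\lambda_n=\widetilde f(\nu_n)$, where $\widetilde f=f_{H_1}+f_{H_2}$ and
\[
\nu_n=\pi\big(n-\tfrac12-q\big)+O(n^{-a}),\qquad q=(H_1-\tfrac12)^2/\gamma .
\]
Let $l_u(\nu)=\log(1+u\widetilde f(\nu))$. Uniformly in $u$ we have $|l_u'|\le C/\nu$ and $|l_u''|\le C/\nu^2$, and $l_u-\log u\to\log\widetilde f$ as $u\to\infty$. Replace $\nu_n$ by $\pi(n-\frac12-q)$, and then replace the terms with $n\ge2$ by integrals, using the midpoint rule. By dominated convergence, the total error has a finite limit. Hence
\begin{align*}
\sum_nl_u(\nu_n)&=\log u+\frac1\pi\int_{\pi(1-q)}^\infty l_u+\text{const}+o(1)\\
&=q\log u+\frac1\pi\int_0^\infty l_u+\text{const}+o(1).
\end{align*}
With $u=T^\gamma$ this reads
\begin{equation}\label{det}
\frac12\sum_n\log(1+T^\gamma\widetilde\lambda_n)=TG(p)+\tfrac12(H_1-\tfrac12)^2\log T+\text{const}+o(1),
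\end{equation}
where
\[
G(p)=\frac1{2\pi}\int_0^\infty\log\big(1+f(\xi)\big)d\xi .
\]
For the fBm $B^{H_1}$ alone, the same eigenvalue formula holds with $\widetilde f=f_{H_1}$ and the remainder $O(n^{-1})$, see \cite{ChK}. So \eqref{det} applies to it with $s=0$, and in particular
\begin{equation}\label{kappaG}
\kappa_{H_1}=(G-\psi)(H_1,H_2,0).
\end{equation}

Let $w=f_{H_2}/(1+f_{H_1})$. Then $w\le r\xi^{-a}$ with $r=c_{H_2}/c_{H_1}$, and $w=r\xi^{-a}(1+O(\xi^\gamma))$ as $\xi\to0$. Put $G_0=G(H_1,H_2,0)$ and
\[
G_k=\frac{(-1)^{k-1}}{2\pi k}\int_0^\infty w^kd\xi,\qquad1\le k<1/a .
\]
We have $G-G_0=\frac1{2\pi}\int_0^\infty\log(1+sw)d\xi$. Subtract from the logarithm its Taylor terms of orders $k<1/a$, and substitute $\xi=y/T$. If $1/a$ is not an integer, the remainder converges by dominated convergence. If $1/a=m$ is an integer, we also subtract the $m$-th term on $\{y>1\}$ and use $\int_{1/T}^\infty w^m=r^m\log T+\text{const}+o(1)$. This gives
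\begin{equation}\label{Gexp}
TG(p)=\sum_{k<1/a}G_kT^{1-ka}+\frac{(-1)^{m-1}r^m}{2\pi m}\log T+\text{const}+o(1),
\end{equation}
where the logarithmic term is present only in the integer case.

Substitution of \eqref{taylor}, \eqref{det} and \eqref{Gexp} into \eqref{start} proves \eqref{main}, with
\begin{equation}\label{betak}
\beta_k=G_k-\psi_k .
\end{equation}
By \eqref{kappaG}, $\beta_0=\kappa_{H_1}$. For $k\ge2$, Theorem \ref{thm:szego} applies with some $\theta>k$ in a neighbourhood of a pair with $a=1/k$. So $\psi_k$ stays bounded as $a\uparrow1/k$, while $(-1)^{k-1}G_k\to+\infty$.

\subsection{The first coefficient for $H>\frac12$}
Let $\K_T=\{\sup_{t\le T}|x_t|\le1\}$. By \eqref{main} and the classical formula for the Brownian motion, for $s=T^{-a}$
\begin{equation}\label{first}
\log\P(B+\sqrt sB^H\in\K_T)-\log\P(B\in\K_T)=-\big(\beta_1+o(1)\big)sT .
\end{equation}
We compute the left hand side in another way. Fix $\eta\in(0,1)$ and split $B^H$ into independent parts $Y_0$, $Y$ and $Y_\infty$, carried by the frequencies $|\xi|<\eta$, $\eta\le|\xi|\le1/\eta$ and $|\xi|>1/\eta$.

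By Anderson's inequality, dropping $Y_0$ and $Y_\infty$ increases the probability. The spectral density of $Y_\infty$ is at most $C\eta^af_{1/2}$. Thus, by Anderson's inequality and the concavity used in Lemma \ref{lem:disc}, adding $\sqrt sY_\infty$ to $B+\sqrt sY$ lowers the logarithm of the probability by at most $C\eta^asT$. By the Cameron--Martin formula, symmetry and Jensen's inequality, further adding $\sqrt sY_0$ lowers it by at most $\frac s2\E\int_0^T\dot Y_0^2\le C\eta^{1-a}sT$.

It remains to consider $l(s)=\log\P(B+\sqrt sY\in\K_T)$. The covariance operator $A$ of $\dot Y$ on $L_2[0,T]$ has norm at most $C_\eta$ and trace at most $C_\eta T$. Relative to the Wiener measure, $B+\sqrt sY$ has the density
\[
\det(1+sA)^{-1/2}\exp\Big(\tfrac12\big\langle sA(1+sA)^{-1}dx,dx\big\rangle\Big).
\]
So $l''$ is the sum of a trace and of the mean and the variance of quadratic forms under the conditioned law. This law is even and log-concave relative to a Gaussian one, and (F1) gives $|l''|\le C_\eta T$. Also
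\[
l'(0)=-\frac1{4\pi}\int_{\eta\le|\xi|\le1/\eta}\xi^2f_H(\xi)\bigg(T-\E\Big(\Big|\int_0^Te^{it\xi}dB_t\Big|^2\,\Big|\,B\in\K_T\Big)\bigg)d\xi .
\]

The ground state of $-\frac12\frac{d^2}{dx^2}$ on $(-1,1)$ is $\cos(\pi x/2)$. The odd eigenfunctions $\sin(k\pi x)$ lie above it by $e_k=\pi^2(4k^2-1)/8$. By the eigenfunction expansion, far from the ends of $[0,T]$ the covariance of the conditioned Brownian motion converges to $\sum_kx_k^2e^{-e_k|t-t'|}$, with a uniform exponential bound, where
\[
|x_k|=\Big|\int_{-1}^1x\cos\frac{\pi x}2\sin(k\pi x)\,dx\Big|=\frac{32k}{\pi^2(4k^2-1)^2}.
\]
The numbers $p_k=2e_kx_k^2=256k^2\pi^{-2}(4k^2-1)^{-3}$ sum to one, by Parseval's identity for the Dirichlet form. After integration by parts, the conditional expectation above divided by $T$ converges boundedly to $\sum_kp_k\xi^2/(\xi^2+e_k^2)$. Letting first $T\to\infty$ and then $\eta\to0$, and comparing with \eqref{first}, we obtain
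\[
\beta_1=\frac{c_H}{4\pi}\sum_kp_ke_k^2\int_{\mathbb R}\frac{|\xi|^{1-2H}}{\xi^2+e_k^2}\,d\xi=\frac{\Gamma(2H+1)}4\sum_kp_ke_k^{2-2H}.
\]
This is \eqref{beta1}. \qed

\section{Proof of Theorem \ref{thm:kappa}}

Given $H$ and $\theta$, let $\PP_0$ be a small closed neighbourhood of $(H,H)$ in $\{H_1\le H_2\}$, on which $a\theta<\gamma$. The function
\[
G(H,H,0)=\frac{c_H^{1/(2H+1)}}{2\sin\frac\pi{2H+1}}
\]
is smooth. By \eqref{kappaG} and Theorem \ref{thm:szego}, $\kappa$ is of class $C^\theta$ near $H$. Since $\theta$ is arbitrary, it is infinitely differentiable.

To find the derivative, take $\theta>2$. The function $\psi_N$ is a smooth function of the matrices $1_Ig1_I$ and $1_\Omega J1_\Omega$. These depend on $p$ only through $f_{\rm near}$ and $f_{\rm far}$, which are affine in $s$ and do not depend on $H_2$ at $s=0$. Moreover, at $p=(H,H,0)$ the derivatives $\partial_{H_1}$ and $\partial_{H_2}\partial_s$ act on them in the same way. By the chain rule,
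\[
\partial_{H_1}\psi_N(H,H,0)=\partial_{H_2}\partial_s\psi_N(H,H,0).
\]
By \eqref{conv} this identity passes to $\psi$. Differentiation under the integral sign shows that, likewise, $\partial_{H_1}G_0=\partial_{H_2}G_1$ at $H_1=H_2$.

In view of \eqref{kappaG} and \eqref{betak}, the derivative of $\kappa_H$ at $H=\frac12$ therefore equals the derivative of the right hand side of \eqref{beta1} at this point. The stated formula follows from $\Gamma'(2)=1-\gamma_E$ and $\sum_kk^2(4k^2-1)^{-2}=\pi^2/64$. \qed

\begin{thebibliography}{99}

\bibitem{BL} H.~J. Brascamp and E.~H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, \emph{J. Funct. Anal.} 22 (1976), 366--389.

\bibitem{BGM} D.~C. Brydges, G. Guadagni and P.~K. Mitter, Finite range decomposition of Gaussian processes, \emph{J. Stat. Phys.} 115 (2004), 415--449.

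\bibitem{Ch01} P. Cheridito, Mixed fractional Brownian motion, \emph{Bernoulli} 7 (2001), 913--934.

\bibitem{ChK} P. Chigansky and M. Kleptsyna, Exact asymptotics in eigenproblems for fractional Brownian covariance operators, \emph{Stochastic Process. Appl.} 128 (2018), 2007--2059.

\bibitem{CKM} P. Chigansky, M. Kleptsyna and D. Marushkevych, Mixed fractional Brownian motion: a spectral take, \emph{J. Math. Anal. Appl.} 482 (2020); arXiv:1808.01789.

\bibitem{CT} J.~M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, \emph{Comm. Math. Phys.} 34 (1973), 251--270.

\bibitem{FFM} N. Feldheim, O. Feldheim and S. Mukherjee, Persistence and ball exponents for Gaussian stationary processes, arXiv:2112.04820.

\bibitem{FS} T. Funaki and H. Spohn, Motion by mean curvature from the Ginzburg--Landau $\nabla\phi$ interface model, \emph{Comm. Math. Phys.} 185 (1997), 1--36.

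\bibitem{HS} B. Helffer and J. Sj\"ostrand, On the correlation for Kac-like models in the convex case, \emph{J. Stat. Phys.} 74 (1994), 349--409.

\bibitem{Led} M. Ledoux, \emph{The Concentration of Measure Phenomenon}, Amer. Math. Soc., 2001.

\bibitem{LL98} W.~V. Li and W. Linde, Existence of small ball constants for fractional Brownian motions, \emph{C. R. Acad. Sci. Paris S\'er. I} 326 (1998), 1329--1334.

\bibitem{LS} W.~V. Li and Q.-M. Shao, Gaussian processes: inequalities, small ball probabilities and applications, \emph{Handbook of Statist.} 19 (2001), 533--597.

\bibitem{MMM} A. MacKay, A. Melnikov and Yu. Mishura, Optimization of small deviation for mixed fractional Brownian motion with trend, arXiv:1806.04998.

\bibitem{NP23} A. Nazarov and Yu. Petrova, $L_2$-small ball asymptotics for Gaussian random functions: a survey, \emph{Probab. Surv.} 20 (2023); arXiv:2305.08927.

\bibitem{Roy} T. Royen, A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions, \emph{Far East J. Theor. Stat.} 48 (2014), 139--145.

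\bibitem{Sj} J. Sj\"ostrand, Wiener type algebras of pseudodifferential operators, \emph{S\'eminaire sur les \'Equations aux D\'eriv\'ees Partielles} 1994--1995, \'Ecole Polytechnique.

\bibitem{WW} B. Walter and K.~J. Wiese, Sampling first-passage times of fractional Brownian motion using adaptive bisections, arXiv:1908.11634.

\bibitem{W19} K.~J. Wiese, First passage in an interval for fractional Brownian motion, arXiv:1807.08807.

\bibitem{vZ07} H. van Zanten, When is a linear combination of independent fBm's equivalent to a single fBm?, \emph{Stochastic Process. Appl.} 117 (2007), 57--70.

\end{thebibliography}

\end{document}
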